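\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\ZSS}{Z_{\mathrm{SS}}}
\newcommand{\rSS}{\rho_{\mathrm{SS}}}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\bfseries Correlation functions of the shifted Schur measure \\
from the Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\baselineskip}{16pt}
\maketitle

\begin{abstract}
Matsumoto proved that the correlation functions of the shifted Schur measure
on strict partitions are pfaffians with an explicit kernel.
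We give a short proof of this theorem.
One row operation on a pfaffian shows that prefixing $(k,-k)$ to the index of a
Schur $Q$-function $Q_\lambda$ detects whether $k$ is a part of $\lambda$,
and the sum over $\lambda$ is then the Cauchy identity with finitely many
variables added.
The proof needs no Fock space, no Wick formula and no matrix inversion.

\par\noindent
\textbf{2020 Mathematics Subject Classification} : Primary 60C05; Secondary 05E05.
\par\noindent
\textbf{Key Words and Phrases} : shifted Schur measure, Schur $Q$-functions,
correlation functions, pfaffians, Cauchy identity.
\end{abstract}

%
\section{Introduction}
%

The longest increasing subsequence of a uniform random permutation has,
in the limit, the same fluctuations as the largest eigenvalue of a GUE matrix
\cite{BDJ}.
One way to see this is to compute the correlation functions of the poissonized
Plancherel measure, which are determinants \cite{BOO}.
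Okounkov \cite{Okounkov} showed that the determinantal structure is shared by
all Schur measures.

For strict partitions the corresponding object is the shifted Schur measure of
Tracy and Widom \cite{TW}, in which $\lambda$ has weight
$Q_\lambda(X)P_\lambda(Y)$.
Matsumoto \cite{M1} expressed its correlation functions as pfaffians
(see Theorem \ref{main}) and applied the formula to limit laws for the largest
parts.

The proofs of this formula known to us are of two kinds.
The original one \cite{M1} constructs fermion operators and a Heisenberg algebra
on an exterior algebra, identifies $Q_\lambda$ with a matrix element of an
exponential of these operators, and ends with a Wick formula.
Vuleti\'c \cite{Vuletic} extended it to the shifted Schur process,
and Wang and Li \cite{WL} recast it in terms of neutral fermions;
see \cite{AK} for a recent account.
The second proof, also due to Matsumoto \cite{M2}, follows the linear algebraic
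method of Borodin and Rains \cite{BR}.
It realizes the measure as a conditional pfaffian point process,
whose kernel is found by inverting an infinite matrix.

The aim of this paper is to derive the formula directly from the definition of
the measure.
The generating function that defines $Q_\lambda$ also defines $Q_\alpha$ for
every finite sequence $\alpha$ of integers.
The sum $\sum_\lambda Q_{(\alpha,\lambda)}(X)P_\lambda(Y)$ turns out to be an
instance of the Cauchy identity (see Proposition \ref{sum}).
For $\alpha=(k_1,\dots,k_N,-k_N,\dots,-k_1)$, the function
$Q_{(\alpha,\lambda)}$ is a fixed multiple of $Q_\lambda$ if $\lambda$ contains
all the $k_i$, and is zero otherwise (see Lemma \ref{select}).
The theorem follows by combining these two statements.
Apart from elementary rules for pfaffians, we quote only the Cauchy identity,
which is the normalization of the measure, and Schur's pfaffian identity.
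Both appear in \cite{M1} as well.

The ingredients have predecessors.
The first display in the proof of Proposition \ref{sum} is a form of
Jing's vertex operator realization of $Q$-functions \cite{Jing}.
Graf and Jing \cite{GJ} studied the pfaffians $Q_\alpha$ with negative parts;
the two-row relations \eqref{neg} and \eqref{skew}, and the fact that a part
$-k$ cancels a later part $k$, can be found there.
Lemma \ref{select} is a variant of that fact, and it plays the role of the
projection $2\psi_k\psi_k^*$ of \cite{M1}.
The idea of computing expectations by acting on a Cauchy identity is central to
the work of Borodin and Corwin \cite{BC}, and Aggarwal \cite{Aggarwal} used it,
with Macdonald difference operators, for the Schur process.
Our contribution is the short route from these ideas to Theorem \ref{main}.
We prove what we need of them below.

%
\section{Shifted Schur measures}
%

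Let $\mD$ be the set of strict partitions
$\lambda=(\lambda_1>\dots>\lambda_\ell>0)$, and write $\ell(\lambda)=\ell$.
For variables $X=(X_1,X_2,\dots)$ put
\[
Q_X(z)=\prod_{i\ge1}\frac{1+X_iz}{1-X_iz}=\sum_{n\in\bZ}q_nz^n ,
\]
so that $q_n=0$ for $n<0$ and $Q_X(z)Q_X(-z)=1$.
We always use the expansion
\begin{equation}\label{expansion}
\frac{z-w}{z+w}=1+2\sum_{i\ge1}(-1)^iz^{-i}w^i ,
\end{equation}
and we write $[z^\alpha]$ for the coefficient of
$z_1^{\alpha_1}\cdots z_m^{\alpha_m}$.
All series in $z_1,\dots,z_m$ below are formal power series in $X$ and
$Y=(Y_1,Y_2,\dots)$ over the ring
$\bQ[[z_2/z_1,\dots,z_m/z_{m-1}]][z_1^{\pm1},\dots,z_m^{\pm1}]$.
In this ring each $z_i+z_j$ is invertible, and \eqref{expansion} is the value of
$(z_i-z_j)/(z_i+z_j)$ for $i<j$, with $z=z_i$ and $w=z_j$.

For any $\alpha\in\bZ^m$ define
\begin{equation}\label{defQ}
Q_\alpha(X)=[z^\alpha]\,Q_X(z_1,\dots,z_m),\qquad
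Q_X(z_1,\dots,z_m)=\prod_{i=1}^mQ_X(z_i)\prod_{1\le i<j\le m}
\frac{z_i-z_j}{z_i+z_j}.
\end{equation}
Setting $z_m=0$ shows that a final zero in $\alpha$ has no effect on $Q_\alpha$.
For $\lambda\in\mD$, formula \eqref{defQ} is the definition of the Schur
$Q$-function used in \cite{M1}, and $P_\lambda=2^{-\ell(\lambda)}Q_\lambda$.
The Cauchy identity \cite[III-8, p.~255]{Macdonald} states that
\begin{equation}\label{Cauchy}
\sum_{\lambda\in\mD}Q_\lambda(X)P_\lambda(Y)
=\prod_{i,j\ge1}\frac{1+X_iY_j}{1-X_iY_j}=:\ZSS .
\end{equation}
The {\it shifted Schur measure} is the formal probability measure that gives
$\lambda\in\mD$ the mass $Q_\lambda(X)P_\lambda(Y)/\ZSS$.

We write $\Pf(b_{ij})_{i<j}$ for the pfaffian of the skew symmetric matrix with
entries $b_{ij}$ above the diagonal.
Schur's identity \cite[III-8, Ex.~5]{Macdonald} states that, for even $m$,
\[
\prod_{1\le i<j\le m}\frac{z_i-z_j}{z_i+z_j}
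=\Pf\left(\frac{z_i-z_j}{z_i+z_j}\right)_{1\le i<j\le m}.
\]
Multiply it by $f(z_1)\cdots f(z_m)$, where $f(z)$ is a power series in $X,Y$
whose coefficients are Laurent polynomials in $z$.
Each term on the right is then a product of series in disjoint pairs of
variables. Hence, for even $m$ and all $\alpha\in\bZ^m$,
\begin{equation}\label{Schur}
[z^\alpha]\prod_{i=1}^mf(z_i)\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}
=\Pf\left([z^{\alpha_i}w^{\alpha_j}]\,f(z)f(w)\frac{z-w}{z+w}\right)_{i<j}.
\end{equation}
The case $f=Q_X$ reads $Q_\alpha=\Pf(Q_{(\alpha_i,\alpha_j)})_{i<j}$.

By \eqref{expansion}, we have
$Q_{(r,s)}=q_rq_s+2\sum_{i\ge1}(-1)^iq_{r+i}q_{s-i}$ for all $r,s\in\bZ$.
Therefore
\begin{gather}
Q_{(r,s)}=0\qquad\text{if } s<0, \label{neg}\\
Q_{(r,s)}+Q_{(s,r)}=2\sum_{i\in\bZ}(-1)^iq_{r+i}q_{s-i}
=2(-1)^r\delta_{r+s,0}, \label{skew}
\end{gather}
where the last equality is the coefficient of $z^{r+s}$ in $Q_X(-z)Q_X(z)=1$.

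%
\section{Correlation functions of the shifted Schur measure}
%

Regard a strict partition as the set of its parts.
The correlation function at a finite set $A\subset\bZ_{>0}$ is
\[
\rSS(A)=\frac1{\ZSS}\sum_{\lambda\in\mD,\ \lambda\supset A}
Q_\lambda(X)P_\lambda(Y).
\]
Put $\bJ(z)=Q_X(z)Q_Y(-z^{-1})$ and
\[
\bK(u,v)=\epsilon(u,v)\,[z^uw^v]\,\frac12\,\bJ(z)\bJ(w)\frac{z-w}{z+w},
\qquad
\epsilon(u,v)=\begin{cases}
1, & u,v>0,\\
(-1)^v, & u>0>v,\\
(-1)^{u+v}, & u,v<0.
\end{cases}
\]

\begin{thm}[Matsumoto {\cite[Theorem 3.1]{M1}}]\label{main}
Let $A=\{k_1,\dots,k_N\}$ be a set of $N$ positive integers, and let
\[
\kappa=(\kappa_1,\dots,\kappa_{2N})=(k_1,\dots,k_N,-k_N,\dots,-k_1).
\]
Then
\begin{equation}
\rSS(A)=\Pf\bigl(\bK(\kappa_i,\kappa_j)\bigr)_{1\le i<j\le 2N}.
\end{equation}
\end{thm}

\begin{remark}
Since $\kappa_j=-k_{2N-j+1}$ for $j>N$, this matrix is exactly the matrix $M(A)$
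of \cite{M1}.
\qed
\end{remark}

\medskip

Write $(\alpha,\lambda)$ for the sequence $\alpha$ followed by the parts of
$\lambda$.
We prove the theorem by evaluating
$\sum_\lambda Q_{(\kappa,\lambda)}(X)P_\lambda(Y)$ in two ways.

\begin{prop}\label{sum}
For every $\alpha\in\bZ^m$, we have
\[
\sum_{\lambda\in\mD}Q_{(\alpha,\lambda)}(X)P_\lambda(Y)
=\ZSS\,[z^\alpha]\prod_{i=1}^m\bJ(z_i)\prod_{1\le i<j\le m}
\frac{z_i-z_j}{z_i+z_j}.
\]
\end{prop}

\begin{proof}
Add $m$ variables to $X$ by setting $X'=(-z_1^{-1},\dots,-z_m^{-1},X_1,X_2,\dots)$.
Then $Q_{X'}(w)=Q_X(w)\prod_{i=1}^m\frac{z_i-w}{z_i+w}$, so \eqref{defQ} gives
\[
Q_X(z_1,\dots,z_m,w_1,\dots,w_\ell)
=Q_X(z_1,\dots,z_m)\,Q_{X'}(w_1,\dots,w_\ell).
\]
Taking the coefficient of $w^\lambda$, and then that of $z^\alpha$, we get
\[
Q_{(\alpha,\lambda)}(X)=[z^\alpha]\,Q_X(z_1,\dots,z_m)\,Q_\lambda(X').
\]
Multiply by $P_\lambda(Y)$ and sum over $\lambda$; only finitely many $\lambda$
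contribute to each degree in $Y$.
The claim follows because, by \eqref{Cauchy} for $X'$ and $Y$,
\[
\sum_{\lambda\in\mD}Q_\lambda(X')P_\lambda(Y)
=\ZSS\prod_{i=1}^mQ_Y(-z_i^{-1}). \qedhere
\]
\end{proof}

\begin{lem}\label{select}
Let $A$ and $\kappa$ be as in Theorem \ref{main}. For every $\lambda\in\mD$,
we have
\[
Q_{(\kappa,\lambda)}=\begin{cases}
2^N(-1)^{k_1+\dots+k_N}Q_\lambda, & \text{if } A\subset\lambda,\\
0, & \text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial.
Let $\gamma=(\kappa,\lambda)$, with a zero appended if $\ell(\lambda)$ is odd.
By \eqref{Schur}, $Q_\gamma$ is the pfaffian of the skew symmetric matrix $B$
with $B_{ij}=Q_{(\gamma_i,\gamma_j)}$ for $i<j$.
By \eqref{skew},
\begin{equation}\label{entries}
B_{ij}=Q_{(\gamma_i,\gamma_j)}\qquad
\text{for all $i,j$ such that $\gamma_i+\gamma_j\ne0$}.
\end{equation}
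Put $k=k_1$. Then $\gamma_1=k$, and $\gamma_j=-k$ exactly when $j=2N$.

Suppose that $k\notin\lambda$.
Column $2N$ of $B$ has entries $B_{i,2N}=Q_{(\gamma_i,-k)}$, by definition for
$i=1$ and by \eqref{entries} for $i>1$.
They all vanish by \eqref{neg}, so $Q_\gamma=0$.

Suppose that $k\in\lambda$, say $k=\gamma_p$ with $p>2N$.
By \eqref{entries}, rows $1$ and $p$ of $B$ agree outside column $2N$.
In that column, \eqref{skew} gives
\[
B_{1,2N}-B_{p,2N}=Q_{(k,-k)}+Q_{(-k,k)}=2(-1)^k .
\]
Subtract row $p$ from row $1$ and column $p$ from column $1$.
The pfaffian is unchanged, and the only non-zero entry left in the first row is
$2(-1)^k$, in the even-numbered column $2N$.
Expansion along the first row yields
\[
Q_\gamma=2(-1)^k\,Q_{(k_2,\dots,k_N,-k_N,\dots,-k_2,\lambda)},
\]
and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{select}, Proposition \ref{sum}, and \eqref{Schur} with $f=\bJ$,
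\begin{align*}
\rSS(A)
&=\frac{(-1)^{k_1+\dots+k_N}}{2^N\ZSS}
\sum_{\lambda\in\mD}Q_{(\kappa,\lambda)}(X)P_\lambda(Y)\\
&=(-1)^{k_1+\dots+k_N}
\Pf\left([z^{\kappa_i}w^{\kappa_j}]\,\frac12\,\bJ(z)\bJ(w)\frac{z-w}{z+w}
\right)_{1\le i<j\le2N}.
\end{align*}
For each $j>N$, multiply row $j$ and column $j$ by $(-1)^{\kappa_j}$.
This absorbs the sign in front and multiplies the $(i,j)$ entry, $i<j$, by
$\epsilon(\kappa_i,\kappa_j)$.
\end{proof}

\begin{remark}
Numerical specializations follow from the formal identity in the usual way.
All the functions involved are expressed through the odd power sums $p_n$,
since $Q_X(z)=\exp\bigl(\sum_{n\ \mathrm{odd}}\frac2np_n(X)z^n\bigr)$.
Give these values with $|p_n(X)|\le Ca^n$ and $|p_n(Y)|\le Cb^n$, where $a,b>0$
and $ab<1$, and replace $X$ by $tX$.
Then $\ZSS$ is holomorphic in $|t|<1/(ab)$.
So is $\bK(u,v)$, being a Cauchy integral over circles with
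$b<|w|<|z|<1/(a|t|)$.
Theorem \ref{main} says that the Taylor series of
$\ZSS\Pf(\bK(\kappa_i,\kappa_j))_{i<j}$ is
$\sum_{\lambda\supset A}t^{|\lambda|}Q_\lambda(X)P_\lambda(Y)$, where
$|\lambda|=\sum_i\lambda_i$.
Hence the formula holds at $t=1$, with the sum taken in order of $|\lambda|$.
This covers both specializations used in the limit theorems of \cite{M1}.
\qed
\end{remark}

\begin{remark}
At the end of Section 3 of \cite{M1}, Matsumoto comments that the theorem seems
difficult to reach with the vertex operators of \cite{Jing}.
The argument above can be read as such a derivation.
The map $g(X)\mapsto Q_X(z)\,g(-z^{-1},X)$ is Jing's operator, and
Proposition \ref{sum} computes the effect of $m$ of these operators on the two
sides of \eqref{Cauchy}.
\qed
\end{remark}

\end{document}
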